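\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\bu}{\mathbf u}
\newcommand{\bff}{\mathbf f}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}

\title{Folded holomorphic maps without circle symmetry}
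\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Von Bergmann defined pseudo-holomorphic maps into folded symplectic 4-manifolds and proved that their linearized equations are Fredholm when the fold is invariant under a free circle action along its characteristics.

We prove the Fredholm property, and compute the index, for an arbitrary fold. The fold need not be symmetric or stable, its closed characteristics may be degenerate, and the tunneling maps may have interior tangencies of any order with the characteristics. The result therefore applies to every closed oriented 4-manifold. We also treat the nonlinear problem. The moduli spaces have finite dimensional local models, and for a generic almost complex structure they are smooth manifolds near all simple maps.

As examples we recover the index in the circle invariant case and construct regular maps into the double of an irrational ellipsoid.
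\end{abstract}

\tableofcontents

\section{Introduction}

The theory of pseudo-holomorphic curves begun by M.~Gromov \cite{Gr} rests on a symplectic form, and many smooth 4-manifolds have none. One response is to let the form degenerate. C.~Taubes studied curves for forms that vanish along circles \cite{Ta}. A.~Cannas da Silva, V.~Guillemin and C.~Woodward studied folded symplectic forms, which degenerate along a hypersurface \cite{CGW}. Such a form exists on every closed oriented 4-manifold \cite{Ca}, and R.~\.I.~Baykur showed that the hypersurface can be taken to be of contact type \cite{Ba}.

J.~von Bergmann introduced holomorphic curves in this setting \cite{vB}. A folded holomorphic map has a holomorphic piece $u_\pm$ on each side of the fold $Z$, and the two boundary curves are linked by a conjugate pair of tunneling maps $v_\pm$ into $Z$. His main theorem says that the linearization of this problem is Fredholm. It assumes that the characteristic flow on $Z$ is a free circle action preserving all structures. Unless the resulting circle bundle is flat, it also assumes that the tangencies of $v_\pm$ with the flow are simple and satisfy a further nondegeneracy condition. To our knowledge neither assumption has since been removed. The equation for a single tunneling map has been studied without symmetry, on punctured surfaces \cite{ACH,Ab,vB2} and with Legendrian boundary conditions \cite{Oh}, but those works do not concern the coupled boundary problem.

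In this article we remove both assumptions, and also the stability of the fold that is assumed throughout \cite{vB}. For every closed oriented folded symplectic 4-manifold we prove the following.
\begin{enumerate}[(i)]
\item The linearized operator is Fredholm, with an explicit index (Theorem \ref{thm:fredholm}).
\item The moduli space of maps of a given type is locally modeled on the zero set of a smooth map between finite dimensional spaces (Theorem \ref{thm:local}).
\item Fix countably many closed characteristics. For generic $J$ the linearized operator is onto at every simple map asymptotic to them, and the moduli space is a manifold there (Theorem \ref{thm:generic}).
\end{enumerate}
Generic regularity is not addressed in \cite{vB} even for circle invariant folds.

We keep the condition on the boundary curves that underlies the index formula of \cite{vB}: they are nowhere tangent to the characteristics or to the complementary plane field. We omit one normalization at the punctures from the definition of conjugacy, because it can have no solutions once the symmetry is lost (Section \ref{sec:example}). This only enlarges the class of maps, and Section \ref{sec:invariant} derives the invariant case from ours. We do not discuss compactness, or how moduli spaces of different types fit together.

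The proof in \cite{vB} projects $v_\pm$ to the surface $Z/S^1$, where they agree, and finds a formula for the variation of $v_-$ in terms of that of $v_+$. In general there is no quotient surface. We instead keep all four maps as unknowns. Two of the matching conditions contain a derivative along the boundary. Once it is removed, the principal part of the whole system is a Riemann--Hilbert problem of rank eight whose matrix depends on only two real functions. This gives both ellipticity and the index.

\subsection{Folded Symplectic Manifolds}

Let $X$ be a closed oriented 4-manifold. A closed 2-form $\omega$ is \emph{folded symplectic} if $\omega^2$ vanishes transversely along a hypersurface $Z$ and $\omega|_{TZ}$ is nowhere zero. Put $X_\pm=\{\pm\omega^2\ge0\}$. Along $Z$ we have the plane field $E=\ker\omega\subset TX$ and the orientable line field $L=E\cap TZ$, whose leaves are the \emph{characteristics}.

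Fix any 1-form $\alpha$ on $Z$ that is nowhere zero on $L$. Let $R$ be the section of $L$ with $\alpha(R)=1$, let $F=\ker\alpha$, and let $\pi_F:TZ\to F$ be the projection along $L$. The fold is called stable if $\iota_Rd\alpha=0$. We do not assume this.

Let $\cJ$ be the space of pairs $J=(J_+,J_-)$ of almost complex structures on $X_\pm$, smooth up to the boundary and compatible with $\omega$ off $Z$, which along $Z$ preserve $E$ and $F$, agree on $F$, and are opposite on $E$. It contains the structures used in \cite{vB}. Lengths in $F$ are measured with $\omega(\cdot,J\cdot)$.

Extend $F$ to a neighborhood of $Z$ and extend $E$ as its $\omega$-complement. Then $\omega|_E$ changes sign across $Z$, so structures preserving this splitting show that $\cJ\ne\emptyset$. In the $C^\infty$ topology $\cJ$ is a $G_\delta$ subset of a separable Fr\'echet space, hence a Baire space.

\section{Motivating Example}\label{sec:example}

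Fix $\beta>0$ and give $S^3\subset\C^2$ the contact form
\[
\alpha=\frac{|z_1|^2\,d\arg z_1+|z_2|^2\,d\arg z_2}{|z_1|^2+\beta|z_2|^2}.
\]
Its Reeb field $R$ generates the flow $(e^{it}z_1,e^{i\beta t}z_2)$. The map $(a,z)\mapsto(e^az_1,e^{\beta a}z_2)$ identifies $\R\times S^3$ with $\C^2\setminus0$. Under it $i$ becomes the translation invariant structure that preserves $F$ and takes $\del_a$ to $R$.

Choose a smooth function $h$ with $h=0$ for $a\le-2$, with $h,h'>0$ on $(-2,0)$, and with $h=1-a^2$ near $0$. Adding to $d(h(a)\alpha)$ a small multiple of $i\del\delbar$ of a cut-off of $|z|^2$ gives a K\"ahler form on the open unit ball that equals $d((1-a^2)\alpha)$ near the boundary. The double of the ball is a folded symplectic sphere $S^4_\beta$, and $J_\pm=i$ defines an element of $\cJ$. For $\beta=1$ the characteristics are the Hopf fibers. For irrational $\beta$ only two of them are closed, so no choice of $\alpha$ makes the fold circle invariant.

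Where $z_1z_2\ne0$, the function $W=\log z_2-\beta\log z_1$ is a local holomorphic coordinate transverse to $\del_a$ and $R$. With $I=|z_2|^2/(|z_1|^2+\beta|z_2|^2)$ we have $d\alpha=dI\wedge d\im W$ on $S^3$, so
\begin{equation}\label{eq:Gamma}
|\pi_F\xi|=\Gamma(\re W)\,|dW(\xi)|,\qquad \Gamma^2=dI/d\re W .
\end{equation}
Near $z_2=0$, $I$ is a smooth function of $e^{2\re W}$ with derivative $1$ at $0$. Hence $\Gamma\to0$ and $\Gamma'/\Gamma\to1$ as $\re W\to-\infty$.

Let $k>\beta$ be an integer and put $\beta_+=\beta$ and $\beta_-=k-\beta$. Choose points $c^\pm\in S^3$ with nonzero coordinates such that
\begin{equation}\label{eq:balance}
\beta_+\Gamma(\re W(c^+))=\beta_-\Gamma(\re W(c^-)),\qquad \Gamma'(\re W(c^\pm))>0 .
\end{equation}
In the Riemann sphere let $\Sigma_+=\{|z|\le1\}$ and $\Sigma_-=S=\{|z|\ge1\}$, and define
\begin{equation}\label{eq:U}
U_+(z)=(c^+_1z,\;c^+_2),\qquad U_-(z)=(c^-_1z^{-1},\;c^-_2z^{-k}).
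\end{equation}
Let $u_\pm=U_\pm|_{\Sigma_\pm}$, and let $v_\pm$ be the $S^3$-component of $U_\pm$ on $S\setminus\{\infty\}$.

We have $W\circ U_\pm=\mathrm{const}-\beta_\pm\log z$. Thus $\pi_Fdv_\pm$ have no zeros, and by \eqref{eq:balance} they have the same length on the unit circle. The $\R$-components of $U_\pm$ vanish on that circle. At infinity $v_+$ and $v_-$ converge to the characteristic $\{z_2=0\}$ with opposite orientations. In the terms of the next section, this is a transverse folded holomorphic map.

The two ends decay like $|z|^{-\beta_+}$ and $|z|^{-\beta_-}$, and for irrational $\beta$ such a mismatch is unavoidable. Decay rates are given by eigenvalues of the asymptotic operator (Lemma \ref{lem:asymptotics}). For the $n$-fold cover of $\{z_2=0\}$ its spectrum is $2\pi(\Z-n\beta)$, which is disjoint from the spectrum for $-n$. The same holds at the other closed characteristic, with $1/\beta$ in place of $\beta$. So the requirement of \cite{vB} that $v_+$ and $v_-$ approach along the same eigenvector is never met on this fold.

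\section{Folded Holomorphic Maps}

\subsection{Folded Domains}

\begin{definition}[Folded Domain]
A \emph{folded domain} consists of a nonempty closed oriented 1-manifold $\sigma$, compact oriented surfaces $\Sigma_+,\Sigma_-,S$ without closed components such that
\[
\del S=\del\Sigma_-=\sigma=-\del\Sigma_+,
\]
and a finite set $P$ of interior points of $S$. We put $\Sigma=\Sigma_+\cup_\sigma\Sigma_-$ and $\dot S=S\setminus P$. A \emph{gauge transformation} is a triple of orientation preserving diffeomorphisms of $\Sigma_+,\Sigma_-,S$ that agree on $\sigma$ and fix $P$ pointwise.
\end{definition}

The three surfaces will carry complex structures $j_+,j_-,j$ that are smooth up to the boundary. Conformal welding along $\sigma$ gives the closed Riemann surfaces used in \cite{vB}, where $P$ is one point. We use the following standard form of Teichm\"uller theory; see \cite{ES} and \cite[\S3.1]{We}.

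\begin{lemma}\label{lem:slice}
Let $(C,j_0)$ be a compact Riemann surface without closed components, and let $M\subset C$ be a finite set containing three points of each boundary circle. The diffeomorphisms fixing $M$ act properly on complex structures. There is a smooth family $j_\tau$ through $j_0$, of dimension
\[
-3\chi(C)+|M\cap\del C|+2|M\setminus\del C|
\]
and equal to $j_0$ near $\del C\cup M$, such that every $j$ near $j_0$ equals $\phi^*j_\tau$ for a unique $(\phi,\tau)$ near $(\mathrm{id},0)$ with $\phi$ fixing $M$. This decomposition is continuous, preserves smooth families, and also holds uniquely for infinitesimal variations.
\end{lemma}

The family can be made constant near $\del C\cup M$ because the cokernel of $V\mapsto\mathcal L_Vj_0$ is dual to a space of meromorphic quadratic differentials, and these satisfy unique continuation.

\subsection{Conjugate Tunneling Maps and Folded Holomorphic Maps}

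A holomorphic chart at $p\in P$ gives cylindrical coordinates $(s,t)\in[0,\infty)\times\R/\Z$ with $j\del_s=\del_t$. The next two definitions follow \cite{vB}, with the differences listed in Remark \ref{rem:compare}.

\begin{definition}[Tunneling Maps]
A \emph{tunneling map} is a smooth map $v:\dot S\to Z$ satisfying
\begin{equation}\label{eq:H}
\delbar^Fv:=\tfrac12(\pi_Fdv+J\pi_Fdv\circ j)=0,\qquad d(v^*\alpha\circ j)=0,
\end{equation}
which at each puncture converges exponentially, with all derivatives, to a loop $x(t)$ with $\dot x=TR(x)$ for a constant $T\neq0$. Two tunneling maps $v_\pm$ on $(\dot S,j)$ are \emph{conjugate} if
\begin{enumerate}[(a)]
\item $v_+^*\omega=f\,v_-^*\omega$ for a continuous $f:\dot S\to(0,\infty)$ with $f|_\sigma=1$;
\item the form $\lambda=(v_+^*\alpha+v_-^*\alpha)\circ j$ vanishes on $T\sigma$;
\item at each puncture the limit loops satisfy $x_-(t)=x_+(t_0-t)$ for some $t_0$.
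\end{enumerate}
\end{definition}

The closed form $v^*\alpha\circ j$ tends to $T\,ds$, so its period around each puncture is zero. If $a$ is a local primitive of it, then $(a,v)$ is a holomorphic map into $\R\times Z$ for the structure that equals $J$ on $F$ and takes $\del_a$ to $R$. We call it a \emph{local lift}.

\begin{definition}[Folded Holomorphic Maps]
A \emph{folded holomorphic map} $\bu=(u_\pm,j_\pm,v_\pm,j)$ consists of $(j_\pm,J_\pm)$-holomorphic maps $u_\pm:\Sigma_\pm\to X_\pm$ with $u_\pm^{-1}(Z)=\sigma$, and conjugate tunneling maps $v_\pm$, such that
\[
u_\pm|_\sigma=v_\pm|_\sigma=:\gamma_\pm .
\]
Fix an oriented coordinate $t$ on $\sigma$. We call $\bu$ \emph{transverse} if
\[
b_\pm=\alpha(\dot\gamma_\pm)\qquad\text{and}\qquad e_\pm=\pi_F\dot\gamma_\pm
\]
are nowhere zero. In that case $\mu_\pm$ denotes the Maslov index of $(u_\pm^*TX,J_\pm)$ with respect to the totally real boundary subbundle $L\oplus\R e_\pm$.
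\end{definition}

The condition on $b_\pm$ says that $u_\pm$ is transverse to $Z$. The condition on $e_\pm$ is needed to define $\mu_\pm$, here as in \cite{vB}. The subbundle used there is $J_\pm L\oplus\R e_\pm$, which has the same Maslov index. From now on all folded holomorphic maps are transverse.

\begin{remark}\label{rem:compare}
Condition (c) is the asymptotic matching condition of \cite{vB} when the parametrization of the closed characteristic is allowed to vary. We do not ask that $f$ extend over the punctures or that the asymptotic eigenvectors agree. We also do not impose the interior vanishing conditions on $\lambda$ that are added in \cite{vB} for circle invariant folds. Finally, we regard $v_\pm$ as part of the data.
\end{remark}

\section{Tunneling Maps}

\subsection{Zeros and Asymptotics}

In a \emph{flow box} $(\vartheta,y)\in\R\times\R^2$ with $R=\del_\vartheta$, the form $dy$ identifies $F$ with $\R^2$. In a holomorphic coordinate $s+it$ on the domain, the first equation of \eqref{eq:H} becomes
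\begin{equation}\label{eq:box}
\del_sy+J(\vartheta,y)\,\del_ty=0 .
\end{equation}

Near a limit loop $x$ we use coordinates $(\vartheta,y)$ given by an immersion $\R/\Z\times D^2\to Z$ that restricts to $x$ on $y=0$ and there maps $0\oplus\C$ unitarily to $F$. Then $\alpha=T\,d\vartheta+O(|y|)$, and $L$ is spanned by $\del_\vartheta+M(\vartheta,y)y$ for a smooth real matrix function $M$. Identifying $F$ with $\R^2$ by $dy-My\,d\vartheta$, the equation is
\begin{equation}\label{eq:end}
\del_sy+J\del_ty-(\del_s\vartheta+\del_t\vartheta\,J)My=0 .
\end{equation}
The \emph{asymptotic operator} is $A=-i(\del_t-M(t,0))$. It is self-adjoint because the holonomy of $L$ preserves $\omega$, whether or not the fold is stable. We need two known facts about such operators.
\begin{itemize}
\item The eigenvectors of $A$ have no zeros. Their winding number is a nondecreasing function of the eigenvalue, and each integer occurs for exactly two eigenvalues counted with multiplicity \cite[\S3]{HWZ}.
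\item Suppose $\del_sy=(A+\Delta(s,t))y$, where $y\not\equiv0$ and the matrix $\Delta$ decay exponentially with all derivatives. Then $y=e^{-rs}(y_\infty(t)+o(1))$, where $r>0$, $y_\infty$ is an eigenvector with eigenvalue $-r$, and the remainder decays exponentially with all derivatives \cite[Theorem A.1]{Si}.
\end{itemize}

\begin{lemma}\label{lem:asymptotics}
Let $v$ be a tunneling map with $\pi_Fdv\neq0$ along $\sigma$.
\begin{enumerate}[(a)]
\item The zeros of $\pi_Fdv$ are isolated and of finite positive order. The order at $q$ is at least $k$ if and only if $\del_s^iy(q)=0$ for $1\le i\le k$ in a flow box.
\item At each puncture $y=e^{-rs}(y_\infty+o(1))$ and $\pi_F\del_sv=-re^{-rs}(y_\infty+o(1))$. For some constant $\vartheta_0$, the function $\vartheta-t-\vartheta_0$ and its derivatives decay at every exponential rate less than $\min(2\pi,r)$.
\item Let $n_p$ be the winding number of $y_\infty$ at $p$. Let $c_1$ be the Chern number of $v^*F$ relative to $\pi_Fdv(T\sigma)$ and the chosen trivializations at the ends. The number $N$ of zeros of $\pi_Fdv$, counted with order, is finite, and
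\begin{equation}\label{eq:count}
N=c_1+\sum_pn_p-\chi(\dot S).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Regard \eqref{eq:box} as a linear equation for $y-y(q)$. By the similarity principle \cite[\S2.3]{MS}, either $y$ is constant near $q$ or $y-y(q)$ vanishes to finite order. The first alternative is open and closed in $\dot S$ and fails on $\sigma$, so it never occurs. The leading Taylor term of $y-y(q)$ solves \eqref{eq:box} with $J$ frozen at $v(q)$, so it has the form $(s+tJ)^{l}c$ with $c\ne0$. This proves (a).

For (b), conjugate $J$ to $i$ in \eqref{eq:end} by a matrix function that tends exponentially to the identity. After a shift of $t$ the second fact above applies, and it gives the first two formulas. If $(a,v)$ lifts the end, then for a suitable $a_0$ the function
\[
(a-Ts-a_0)+iT(\vartheta-t-\vartheta_0)
\]
tends to zero, and its $\delbar$-derivative is $O(e^{-rs})$ with all derivatives. Expanding in Fourier series in $t$ gives the stated decay.

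For (c), apply $\pi_Fdv$ to a vector field that is nonzero and tangent along $\sigma$ and equals $\del_s$ on the ends. The resulting section of $v^*F$ has $N+\chi(\dot S)$ zeros, counted with sign, and winds $n_p$ times at $p$.
\end{proof}

Since $v^*\omega$ is $\frac12|\pi_Fdv|^2$ times the area form, conjugacy condition (a) is equivalent to two statements: $|e_+|=|e_-|$ on $\sigma$, and $\pi_Fdv_\pm$ have the same zeros with the same orders. We write $Q$ for this set of zeros and $k_q$ for their orders, so that $N=\sum_qk_q$.

\subsection{Types and Weights}

An \emph{end} of $\bu$ is a puncture of $v_+$ or of $v_-$, so there are $2|P|$ ends. An end with winding number $n$ is \emph{odd} if both eigenvalues of winding $n$ are negative, and \emph{even} if only one is. Let $N_{\mathrm{ev}}$ be the number of even ends.

\begin{definition}[Type]
The \emph{type} of $\bu$ consists of its folded domain, the limit loops up to shifts of $t$, the winding numbers of the ends, and the unordered list of the orders $k_q$.
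\end{definition}

At an end with winding number $n$, choose $\delta>0$ so that $-\delta$ is not an eigenvalue and the eigenvalues below $-\delta$ are exactly the negative ones of winding at most $n$. In particular $r>\delta$. Choose also $\varepsilon>0$ smaller than $2\pi$ and than every $\delta$. We call such weights \emph{admissible}. They remain admissible for nearby $J$, because $\ker A$ does not depend on $J$.

We write $H^m_\delta$ for the sections whose product with $e^{\delta s}$ lies in the Sobolev space $H^m$. We write $\hat H^m_\varepsilon$ for the functions that differ by an element of $H^m_\varepsilon$ from a smooth function that is constant on each end.

Equip each folded holomorphic map of a given type with holomorphic charts at the punctures. We topologize these data by $C^\infty$ convergence of the complex structures, the charts and $u_\pm$, by $C^\infty_{\mathrm{loc}}$ convergence of $v_\pm$, and by convergence of $(\vartheta-t,y)$ in $\hat H^m_\varepsilon\times H^m_\delta$ on each end for all $m$. The \emph{moduli space} $\cM(J)$ of that type is obtained by forgetting the charts and dividing by gauge transformations. A change of chart alters $(s,t)$ by a constant plus $O(e^{-2\pi s})$, and so acts continuously on the weighted spaces.

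\section{Properties of the Matching Conditions}

\subsection{Sobolev Spaces of Maps}

Fix a folded holomorphic map $\bu$, admissible weights, and an integer $m\ge N+3$. Choose a set $B\subset\sigma$ with three points on each component. Lemma \ref{lem:slice} gives families $j_{\tau_\pm}$ on $(\Sigma_\pm,B)$ and $j_\tau$ on $(S,B\cup P\cup Q)$.

Gauge transformations must agree on $\sigma$, so these families do not account for all variations of the domain. Choose holomorphic collar coordinates on $\Sigma_\pm$ in the region where $j_{\tau_\pm}$ is independent of $\tau_\pm$. For a small function $\rho\in H^{m-1/2}(\sigma)$, let $\tilde\rho\in H^m$ be its bounded harmonic extension to the half-cylinder, cut off inside the collar. Let $\varphi_\rho$ be the diffeomorphism of $\Sigma_\pm$ that adds $\tilde\rho$ to the angular coordinate. Put
\[
j_\pm=\varphi_{\rho_\pm}^*j_{\tau_\pm},\qquad j=j_\tau .
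\]
Because $j_{\tau_\pm}$ has constant coefficients in the collar, $j_\pm\in H^{m-1}$ depends smoothly on $(\rho_\pm,\tau_\pm)$.

As in \cite{ACH,vB}, we make the second equation of \eqref{eq:H} first order by introducing a closed form as an unknown. Let $\cH$ be a space of smooth closed 1-forms on $S$ that vanish near $P$ and map isomorphically to $H^1(S;\R)$. Let $\theta^0_\pm$ be the forms $v_\pm^*\alpha\circ j$ belonging to $\bu$. We let $\cB$ be a small neighborhood of $\bu$ in the Hilbert manifold of tuples
\[
x=(u_\pm,\rho_\pm,\tau_\pm,v_\pm,\theta_\pm,\tau)
\]
in which
\begin{itemize}
\item $u_\pm$ is of class $H^m$ and maps $\sigma$ to $Z$;
\item $v_\pm$ is of class $H^m_{\mathrm{loc}}$, with $(\vartheta-t,y)\in\hat H^m_\varepsilon\times H^m_\delta$ on each end;
\item $\theta_\pm\in\theta_\pm^0+d\hat H^m_\varepsilon+\cH$.
\end{itemize}
Since $\bu$ is transverse, the nearby maps $u_\pm$ take values in $X_\pm$ and have $u_\pm^{-1}(Z)=\sigma$.

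Let $\cF^\circ$ be the map on $\cB$ with components
\begin{align*}
\cF_1&=\delbar u_\pm&&\in H^{m-1},&
\cF_4&=u_\pm|_\sigma-v_\pm|_\sigma&&\in H^{m-1/2},\\
\cF_2&=\delbar^Fv_\pm&&\in H^{m-1}_\delta,&
\cF_5&=\log|e_+|-\log|e_-|&&\in H^{m-3/2},\\
\cF_3&=v_\pm^*\alpha\circ j-\theta_\pm&&\in H^{m-1}_\varepsilon,&
\cF_6&=(\theta_++\theta_-)|_{T\sigma}&&\in H^{m-3/2}_0 .
\end{align*}
Here $e_\pm=\pi_F\del_tv_\pm|_\sigma$, and the difference in $\cF_4$ is taken in an exponential chart of $Z$ along $\gamma_\pm$. The subscript $0$ means that the integral over the boundary of each component of $S$ vanishes. This holds for $\cF_6$ by Stokes' theorem. The varying target bundles are identified with those at $\bu$ by parallel transport and projection.

The map $\cF^\circ$ is smooth. The mixed weights cause no difficulty, since \eqref{eq:end} is linear in $(y,dy)$ with coefficients that act boundedly on $H^{m-1}_\delta$.

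We add two finite sets of equations. Let $\cF^Q\in\R^{4N}$ consist of the derivatives $\del_s^iy(q)$ of $v_+$ and of $v_-$ in fixed flow boxes, for $q\in Q$ and $1\le i\le k_q$. For $z\in B$ choose a function $h_z$ on $Z$ that vanishes at $\gamma_+(z)$ and has $dh_z(\dot\gamma_+(z))\neq0$. Let $\cF^B\in\R^{3|B|}$ consist of the numbers $\rho_\pm(z)$ and $h_z(v_+(z))$. Finally put
\[
\cF=\cF_J=(\cF^\circ,\cF^Q,\cF^B),\qquad D=(D^\circ,D^Q,D^B)=d\cF(\bu).
\]

An \emph{infinitesimal deformation} of $\bu$ is a smooth solution of the linearized equations, in the above weighted spaces, that preserves the vanishing orders at $Q$. Here the complex structures may vary arbitrarily away from $P\cup Q$. Let $T_\bu$ be the space of infinitesimal deformations modulo those given by infinitesimal gauge transformations.

\begin{lemma}\label{lem:gauge}
\begin{enumerate}[(a)]
\item Let $\bu'$ be a folded holomorphic map of the same type as $\bu$ for a structure $J'$, with $(\bu',J')$ close to $(\bu,J)$. Then a unique gauge transformation near the identity takes $\bu'$ to a zero of $\cF_{J'}$ near $\bu$, and it depends continuously on $\bu'$. Likewise the smooth elements of $\ker D$ map isomorphically to $T_\bu$.
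\item $D^B$ maps $\ker(D^\circ,D^Q)$ onto $\R^{3|B|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The zeros of $\pi_Fdv'_\pm$ near $q\in Q$ have total order $k_q$. As the types agree, there is exactly one such zero for each $q$, and there are no others. Near each $z\in B$ there is exactly one zero of $h_z\circ\gamma'_+$. By Lemma \ref{lem:slice}, a unique diffeomorphism of $S$ near the identity fixes $P$, takes $B\cup Q$ to these zeros, and pulls $j'$ back to some $j_\tau$. Extend it to a gauge transformation and apply it.

Now write $j'_\pm=\phi_\pm^*j_{\tau_\pm}$ with $\phi_\pm$ fixing $B$, and define $\rho_\pm$ by $\varphi_{\rho_\pm}|_\sigma=\phi_\pm|_\sigma$. Then $\phi_\pm^{-1}\varphi_{\rho_\pm}$ is the identity on $\sigma$ and pulls $j'_\pm$ back to $\varphi_{\rho_\pm}^*j_{\tau_\pm}$. Uniqueness in Lemma \ref{lem:slice} shows that the composite gauge transformation is unique. The infinitesimal statement is proved in the same way.

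For (b), Lemma \ref{lem:slice} gives vector fields $V$ on $S$ and $V'_\pm$ on $\Sigma_\pm$ that are tangent to $\sigma$, have arbitrary prescribed tangential values at $B$, and deform the complex structures along the chosen families, with $V=0$ on $P\cup Q$. Vary $\rho_\pm$ so that the variation $V_\pm$ of $\varphi_{\rho_\pm}$ restricts to $V-V'_\pm$ on $\sigma$. Then $(V'_++V_+,V'_-+V_-,V)$ is an infinitesimal gauge transformation tangent to $\cB$. It lies in $\ker(D^\circ,D^Q)$, and $D^B$ takes all values on such elements.
\end{proof}

\subsection{The Linearized Equations}

We linearize at $\bu$. Lemma \ref{lem:gauge}, the formulas below and Theorem \ref{thm:fredholm} apply equally at any nearby zero of $\cF_{J'}$ that is a folded holomorphic map of the same type.

Let $V_\pm$ be the vector field on $\Sigma_\pm$ that gives the variation of $\varphi_{\rho_\pm}$. Write the variations of $u_\pm$, $v_\pm$ and $\theta_\pm$ as
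\[
\xi_\pm+du_\pm(V_\pm),\qquad \xi^F_\pm+\zeta_\pm R,\qquad da_\pm+\kappa_\pm .
\]
Here $\xi^F_\pm\in H^m_\delta(v_\pm^*F)$, $\zeta_\pm,a_\pm\in\hat H^m_\varepsilon$ and $\kappa_\pm\in\cH$. These spaces agree with those given by the coordinates on the ends, since $y=O(e^{-rs})$ and $r>\delta$. The function $a_\pm$ is determined up to a locally constant function.

We drop the signs $\pm$ and omit the finite rank terms coming from $\tau,\tau_\pm$. The linearizations of $\cF_1,\cF_2,\cF_3$ are
\begin{gather}
D_u\xi,\label{eq:L1}\\
D^F\xi^F+\tfrac12\zeta\,(\del_\vartheta J)\,\pi_Fdv\circ j,\label{eq:L2}\\
\big(d\zeta+\zeta\psi+d\alpha(\xi^F,dv)\big)\circ j-da-\kappa,\qquad \psi=v^*\iota_Rd\alpha.\label{eq:L3}
\end{gather}
In \eqref{eq:L1}, $D_u$ is the usual linearized Cauchy--Riemann operator, and $V$ drops out by reparametrization invariance. Formula \eqref{eq:L2} follows from \eqref{eq:box}, with $\del_\vartheta J$ computed in a flow box. There $D^F$ is a real linear Cauchy--Riemann operator on $v^*F$, asymptotic to $\del_s-A$ on each end. Formula \eqref{eq:L3} is Cartan's formula, and its leading part $d\zeta\circ j-da$ is equivalent to $\delbar w$ for
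\[
w=a+i\zeta .
\]
For stable folds, compare \cite[\S2]{vB2}. The second term of \eqref{eq:L2} is the one that vanishes in the invariant case.

Along $\sigma$ the vectors $\dot\gamma,e$ form a complex frame of $u^*TX$ whose real span is $L\oplus\R e$. Write
\[
\xi=g\dot\gamma+\nu e,\qquad \xi^F=\eta e,\qquad V=\varrho\,\del_t,
\]
with $g,\nu,\eta$ complex and $\varrho$ real. The requirement that $\xi$ be tangent to $Z$ is $\im g=0$. Since $R=(\dot\gamma-e)/b$, the linearizations of $\cF_4,\cF_5,\cF_6$ are
\begin{gather}
(g+\varrho-\zeta/b)\,\dot\gamma+(\nu-\eta+\zeta/b)\,e,\label{eq:L4}\\
\del_t\re(\eta_+-\eta_-)+(\text{terms of order zero in }\eta_\pm,\zeta_\pm),\label{eq:L5}\\
\del_t\re(w_++w_-)+(\kappa_++\kappa_-)(\del_t).\label{eq:L6}
\end{gather}

Collect the boundary values in one vector, conjugating those that come from $\Sigma_+$:
\[
\bff=(\bar g_+,\,g_-,\,\bar\nu_+,\,\nu_-,\,\eta_+,\,\eta_-,\,w_+,\,w_-):\sigma\to\C^8 .
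\]
Define a complex $8\times8$ matrix function $G$ on $\sigma$ by the first formula below. The second formula follows from it.
\begin{equation}\label{eq:G}
G\bff=\begin{pmatrix}
-\bar g_+\\ g_-\\ -\bar\nu_+-\eta_+\\ \nu_--\eta_-\\
ib_+(\bar\nu_+-\eta_+)+w_+\\ ib_-(\nu_--\eta_-)+w_-\\
i(\eta_+-\eta_-)\\ i(w_++w_-)
\end{pmatrix},\qquad
\im(G\bff)=\begin{pmatrix}
\im g_+\\ \im g_-\\ \im(\nu_+-\eta_+)\\ \im(\nu_--\eta_-)\\
b_+\re(\nu_+-\eta_+)+\zeta_+\\ b_-\re(\nu_--\eta_-)+\zeta_-\\
\re(\eta_+-\eta_-)\\ \re(w_++w_-)
\end{pmatrix}.
\end{equation}
The entries on the right are the tangency conditions, the $e$-components of \eqref{eq:L4}, and the quantities differentiated in \eqref{eq:L5} and \eqref{eq:L6}.

\begin{lemma}\label{lem:G}
$G$ takes values in $GL_8(\C)$ and is homotopic there to the constant identity matrix.
\end{lemma}

\begin{proof}
Suppose $G\bff=0$. Rows 4 and 6 give $w_-=0$, and row 8 gives $w_+=0$. Since $b_+\ne0$, rows 3 and 5 give $\bar\nu_+=\eta_+=0$. Rows 7, 4, 1 and 2 then give $\bff=0$. So $G$ is invertible whenever $b_+\neq0$. On each component of $\sigma$ we may deform $(b_+,b_-)$ linearly to $(\operatorname{sign}b_+,0)$. This makes $G$ locally constant, and $GL_8(\C)$ is connected.
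\end{proof}

\section{The Moduli Space of Folded Holomorphic Maps}

\subsection{The Fredholm Property}

Let $\mathbf D$ be the direct sum of the operators $D_{u_\pm}$, $D^F_\pm$ and two copies of $\delbar$, acting on $(\xi_\pm,\xi^F_\pm,w_\pm)$ with no boundary conditions.

\begin{theorem}\label{thm:elliptic}
For every integer $m\geq1$ the operator $(\mathbf D,\im G\bff)$, with boundary component in $H^{m-1/2}(\sigma,\R^8)$, is Fredholm. Its index is
\[
\big(\mu_++\mu_-+2\chi(\Sigma)\big)+\big(6\chi(S)-4|P|+4N-N_{\mathrm{ev}}\big)+2\chi(S).
\]
\end{theorem}

\begin{proof}
Identify collars of $\sigma$ in the three surfaces with $[0,1)\times\sigma$, with inward coordinate $n$. We can arrange that along $\sigma$ the complex structure takes $\del_t$ to $\del_n$ in $S$ and $\Sigma_-$, and to $-\del_n$ in $\Sigma_+$. Near $\sigma$ we now have a single first order elliptic system with a local boundary condition. Its principal part along $\sigma$ is $\del_t\bff+i\del_n\bff$.

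Complexify, writing $\bff'$ for the variable that replaces $\bar\bff$. The decaying solutions of frequency $k\ne0$ are
\[
(\bff,\bff')=(c\,e^{ik(t+in)},0)\quad(k>0),\qquad(\bff,\bff')=(0,c\,e^{ik(t-in)})\quad(k<0),
\]
with $c\in\C^8$. The boundary operator $(G\bff-\bar G\bff')/2i$ is bijective on each of these spaces whenever $G$ is invertible. This is the Lopatinski--Shapiro condition, so there is a parametrix near $\sigma$ \cite[\S20.1]{Ho}. There is a parametrix on each end because the weights avoid the spectra of the asymptotic operators \cite{LM,Sch}. Patching these with interior parametrices shows that the operator is Fredholm for every smooth $G:\sigma\to GL_8(\C)$.

By Lemma \ref{lem:G} we may compute the index with $G=1$. The problem then splits into Cauchy--Riemann operators with totally real boundary conditions. By the Riemann--Roch formula \cite[\S2]{We}, such an operator of rank $l$ on a punctured surface $\dot C$ has index
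\[
l\chi(\dot C)+\mu+\sum_p\mu_{CZ}(A_p+\delta_p),
\]
where $\mu$ is the boundary Maslov index relative to the trivializations at the ends.

The sections $\xi_\pm$ therefore contribute $2\chi(\Sigma_\pm)+\mu_\pm$. Each $w_\pm$ contributes $\chi(\dot S)-|P|+2|P|=\chi(S)$, where $2|P|$ counts the asymptotic constants. For $\xi_\pm^F$ we have $\mu=2c_1$, and by \cite[\S3]{HWZ} the Conley--Zehnder index $\mu_{CZ}(A+\delta)$ is $2n_p+1$ at an odd end and $2n_p$ at an even end. By \eqref{eq:count}, each $\xi^F_\pm$ contributes $3\chi(\dot S)+2N$ plus the number of its odd ends. The two together give the middle term.
\end{proof}

\begin{theorem}\label{thm:fredholm}
Let $(X,\omega)$ be any closed oriented folded symplectic 4-manifold, let $\alpha$ be any 1-form on the fold that is nowhere zero on $L$, and let $J\in\cJ$. At every transverse folded holomorphic map the linearized operator $D$ is Fredholm, with
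\begin{equation}\label{eq:index}
\ind D=\mu_++\mu_--\chi(\Sigma)+3\chi(S)+b_0(S)-2|P|+2|Q|-N_{\mathrm{ev}} .
\end{equation}
Its kernel consists of smooth elements, does not depend on $m$ or on the admissible weights, and is isomorphic to $T_\bu$. Moreover $D^\circ$ is Fredholm for every $m\ge1$, with kernel and cokernel independent of $m$.
\end{theorem}

\begin{proof}
We reduce $D^\circ$ to the operator of Theorem \ref{thm:elliptic}.

The variable $\varrho_\pm\in H^{m-1/2}$ occurs only in the $\dot\gamma$-component of \eqref{eq:L4}, and maps isomorphically onto it. We may delete both. We may also allow $\im g_\pm\ne0$ and add $\im g_\pm$ as a component of the operator, since the trace map is onto. Neither step changes the kernel or the cokernel.

The terms in \eqref{eq:L2} and \eqref{eq:L3} that are not part of $\mathbf D$ have order zero, and they are compact for the following reasons. The coefficient of $\zeta$ in \eqref{eq:L2} is $O(e^{-rs})$ with $r>\delta$. So is $\psi=d\alpha(R,\pi_Fdv)$. The term $d\alpha(\xi^F,dv)$ has bounded coefficients and factors through the inclusion $H^m_\delta\to H^{m-1}_\varepsilon$, which is compact because $\delta>\varepsilon$.

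Up to compact terms, \eqref{eq:L5} and \eqref{eq:L6} are obtained from the last two entries of $\im G\bff$ by applying $\del_t+1$. This is an isomorphism $H^{m-1/2}(\sigma)\to H^{m-3/2}(\sigma)$.

All remaining differences are finite dimensional, so $D^\circ$ and $D$ are Fredholm. The differences change the index as follows.
\[
\begin{array}{ll}
\kappa_\pm\text{, and }a_\pm\text{ taken modulo constants}&2b_1(S)-2b_0(S)=-2\chi(S)\\
\text{restriction of the target of }\cF_6&b_0(S)\\
\tau_\pm\text{ and }\tau&-3\chi(\Sigma)-3\chi(S)+3|B|+2|P|+2|Q|\\
D^Q\text{ and }D^B&-4N-3|B|
\end{array}
\]
Adding these to the index in Theorem \ref{thm:elliptic} gives \eqref{eq:index}.

If we increase $m$ or the admissible weights, the kernel cannot grow. The dual of the cokernel cannot shrink, because the smaller target is dense in the larger one. Since the index is unchanged, both stay the same. This applies to $D$ and to $D^\circ$. In particular the kernel is smooth, and Lemma \ref{lem:gauge} identifies $\ker D$ with $T_\bu$.
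\end{proof}

We call $\bu$ \emph{regular} if $D$ is onto. This means that $\dim T_\bu$ equals \eqref{eq:index}, so it does not depend on the choices made in defining $\cF$.

\subsection{Local Structure}

\begin{lemma}\label{lem:regularity}
For $J'$ near $J$, every zero of $\cF_{J'}$ near $\bu$ is a smooth folded holomorphic map of the same type as $\bu$.
\end{lemma}

\begin{proof}
The main point is smoothness along $\sigma$. We use the parameter trick of Angenent \cite{An}.

Let $\phi_h$ be the flow of a vector field on $S$ that is supported in a collar and equals $\del_t$ on $\sigma$. Let $\cF^\circ_h$ be $\cF^\circ$ with $j_\tau$ replaced by $\phi_h^*j_\tau$. It is smooth in $(h,x)$. Given a zero $x$, define $\rho^h_\pm$ by $\varphi_{\rho^h_\pm}=\varphi_{\rho_\pm}\circ\phi_h$ on $\sigma$, and put
\[
x(h)=\big(u_\pm\circ\varphi_{\rho_\pm}^{-1}\circ\varphi_{\rho^h_\pm},\ \rho^h_\pm,\ \tau_\pm,\ v_\pm\circ\phi_h,\ \phi_h^*\theta_\pm,\ \tau\big).
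\]
This is a continuous path in $\cB$, since $m\geq3$, and $\cF^\circ_h(x(h))=0$.

Embed $Z$ in a Euclidean space. Consider the functions on $\cB$ given by $\tau$, $\tau_\pm$, and the integrals of $\rho_\pm,v_\pm,\theta_\pm$ against smooth compactly supported test forms. By a change of variables, each of them is smooth in $h$ along $x(h)$. If their differentials all vanish on an element of $\ker D^\circ$, that element consists only of sections $\xi_\pm$ with $D_{u_\pm}\xi_\pm=0$ and $\xi_\pm|_\sigma=0$. These vanish by unique continuation, after extension by zero across $\sigma$. As $\ker D^\circ$ is finite dimensional, finitely many of the functions form a map $\ell$ whose differential is injective on it.

The map $(h,x)\mapsto(h,\cF^\circ_h(x),\ell(x))$ thus has injective differential with closed range at $(0,\bu)$. It has a smooth left inverse on a neighborhood of that point, which can be chosen uniformly for $J'$ near $J$. Its composition with $h\mapsto(h,x(h))$ is smooth. Hence $x(h)$ is smooth in $h$. Evaluating at points of $\sigma$ shows that $\rho_\pm$, $v_\pm|_\sigma$ and the restrictions to $\sigma$ of local primitives of $\theta_\pm$ are smooth.

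Now $j_\pm$ is smooth, and $u_\pm$ and the local lifts of $v_\pm$ are holomorphic maps of class $H^m$ with smooth boundary values. In coordinates, the Laplacian of such a map is a quadratic expression in its first derivatives. Regularity for the Dirichlet problem shows that the maps are smooth. On an end, the lift differs from a trivial cylinder by an element of $H^m_\varepsilon$, and interior estimates give exponential decay of all derivatives. So $v_\pm$ are tunneling maps.

Since $y\in H^m_\delta$, Lemma \ref{lem:asymptotics} shows that no winding number exceeds the corresponding one for $\bu$. By \eqref{eq:count}, $\pi_Fdv_\pm$ has at most $N$ zeros. The equation $\cF^Q=0$ already gives zeros of order at least $k_q$ at each $q$. Therefore these orders are exact, there are no other zeros, and the winding numbers are those of $\bu$. The remaining conditions for a folded holomorphic map are built into $\cB$ and $\cF^\circ$.
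\end{proof}

An \emph{automorphism} of $\bu$ is a gauge transformation that fixes it.

\begin{theorem}\label{thm:local}
Let $\bu$ be a transverse folded holomorphic map. There is a smooth map $\Theta$ from a neighborhood of $0$ in $\ker D$ to $\coker D$, and a continuous, open, finite-to-one map from $\Theta^{-1}(0)$ onto a neighborhood of $[\bu]$ in $\cM(J)$. The latter is a homeomorphism if $\bu$ has no nontrivial automorphisms.

The regular maps without nontrivial automorphisms form an open subset of $\cM(J)$, which is a smooth manifold of local dimension \eqref{eq:index}. A regular map persists under all sufficiently small changes of $J$.
\end{theorem}

\begin{proof}
Choose a complement to the range of $D$ spanned by smooth compactly supported elements. By the implicit function theorem, the points of $\cB$ that $\cF$ maps into this complement form a manifold parametrized by a neighborhood of $0$ in $\ker D$. Let $\Theta$ be the restriction of $\cF$ to it. Then $\Theta^{-1}(0)$ is a neighborhood of $\bu$ in $\cF^{-1}(0)$.

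By Lemma \ref{lem:regularity} and Theorem \ref{thm:fredholm}, this construction can be repeated at any of these zeros for every larger $m$, with the same kernel and complement. By uniqueness in the implicit function theorem the results agree near that zero. So all the $H^m$ topologies agree on $\cF^{-1}(0)$, and near a regular zero this set is a smooth family of smooth maps. The map $\cF^{-1}(0)\to\cM(J)$ is therefore continuous. It is open by Lemma \ref{lem:gauge}.

Suppose that zeros $x_n,x_n'\to\bu$ are related by gauge transformations $\phi_n$. On $\sigma$ these are isometries between the convergent metrics induced by the curves $\gamma_+$, so a subsequence converges there. By the properness in Lemma \ref{lem:slice}, a further subsequence converges on all three surfaces, to an automorphism of $\bu$. If the limit is the identity, then $\phi_n$ is eventually the identity by Lemma \ref{lem:gauge}. It follows that the automorphism group is compact and discrete, hence finite, and that its order bounds the size of the fibers near $\bu$. It also follows that having no nontrivial automorphisms is an open condition.

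Regularity is open, and at a regular point $\Theta=0$. The resulting charts are smoothly compatible, because the construction in Lemma \ref{lem:gauge} preserves smooth families. The last assertion follows from the implicit function theorem with parameter $J$ and from Lemma \ref{lem:regularity}.
\end{proof}

\subsection{Generic Regularity}

A point $z$ is an \emph{injective point} of a map $g$ if $dg(z)$ is injective and $g^{-1}(g(z))=\{z\}$.

\begin{definition}[Simple Maps]
A folded holomorphic map is \emph{simple} if each of the maps $u_+$, $u_-$, $v_+\sqcup v_-$ and $\gamma_+\sqcup\gamma_-$ has a dense set of injective points.
\end{definition}

A simple map has no nontrivial automorphisms. Varying $J$ does not perturb $\cF_3$ or $\cF_6$, so we first show that these equations need no perturbation.

\begin{lemma}\label{lem:neumann}
For $v=v_+$ or $v_-$, the operator
\[
(\zeta,\,da+\kappa)\longmapsto\big((d\zeta+\zeta\psi)\circ j-da-\kappa,\ (da+\kappa)|_{T\sigma}\big)
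\]
maps $\hat H^m_\varepsilon\times(d\hat H^m_\varepsilon+\cH)$ onto $H^{m-1}_\varepsilon\times H^{m-3/2}_0$.
\end{lemma}

\begin{proof}
As in the proof of Theorem \ref{thm:fredholm}, the operator is Fredholm of index $\chi(S)-\chi(S)+b_0(S)=b_0(S)$. It suffices to bound the dimension of its kernel by $b_0(S)$. We use Trudinger's test function argument (compare \cite[Chapter 8]{GT}).

A kernel element is determined by $\zeta$. The form $(d\zeta+\zeta\psi)\circ j$ is closed, decays on the ends, and vanishes on $T\sigma$. Let $\zeta^+=\max(\zeta,0)$ and $c>0$. Apply Stokes' theorem to the product of this form with $\zeta^+/(\zeta^++c)$. It gives
\[
\int_{\zeta>0}\frac{|d\zeta|^2}{(\zeta+c)^2}
=-\int_{\zeta>0}\frac{\zeta\,\langle\psi,d\zeta\rangle}{(\zeta+c)^2}
\le\int_{\zeta>0}|\psi|\,\frac{|d\zeta|}{\zeta+c}.
\]
Thus $\|d\log(1+\zeta^+/c)\|_{L^2}\le\|\psi\|_{L^2}$ for all $c>0$. As $c\to0$, the function $\log(1+\zeta^+/c)$ stays zero where $\zeta<0$ and tends to infinity where $\zeta>0$. If both sets met one component of $\dot S$, this would contradict the Poincar\'e inequality on a compact connected subsurface meeting both.

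So $\zeta$ does not change sign on any component. Its averages over the components of $S$ therefore give an injective map from the kernel to $\R^{b_0(S)}$.
\end{proof}

Let $\mathcal Y$ be the space of smooth endomorphisms $Y$ of $TX$ with $\omega(Y\cdot,\cdot)+\omega(\cdot,Y\cdot)=0$ that along $Z$ vanish on $E$ and preserve $F$. Then $e^YJe^{-Y}\in\cJ$ for all $J\in\cJ$ and $Y\in\mathcal Y$. Every trace-free endomorphism of $F$ over $Z$ extends to an element of $\mathcal Y$, using the splitting $E\oplus F$ near $Z$. Hence $[Y,J]$ can be any $J$-antilinear endomorphism of $F$ over $Z$.

\begin{lemma}\label{lem:universal}
If $\bu$ is simple, the differential of $(x,Y)\mapsto\cF_{e^YJe^{-Y}}(x)$ at $(\bu,0)$ is onto.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gauge}(b) we may omit $\cF^B$. The range is closed and of finite codimension by Theorem \ref{thm:fredholm}. Let $\Lambda=(\Lambda_1,\dots,\Lambda_6,\Lambda_Q)$ be a continuous functional that annihilates it. We show that $\Lambda=0$. Away from $\sigma\cup Q$, the distributions $\Lambda_1$ and $(\Lambda_2,\Lambda_3)$ solve the adjoints of the elliptic systems \eqref{eq:L1} and \eqref{eq:L2}--\eqref{eq:L3}, so they are smooth there.

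\emph{Step 1: near $\sigma$, the functionals $\Lambda_1,\Lambda_2,\Lambda_3$ are given by $L^2$ sections.} Choose a finite dimensional space $C$ of smooth compactly supported elements complementary to the range of $D^\circ$. By Theorem \ref{thm:fredholm} it is also a complement for $m=1$. Let $\phi$ be a smooth element of the target that has only its first three components nonzero and is supported in a fixed collar disjoint from $Q$. We can write
\[
\phi=D^\circ\xi+c,\qquad c\in C,\qquad\|\xi\|_{m=1}+|c|\le K\|\phi\|_{L^2},
\]
with $\xi$ in the domain for every $m$. Near $Q$ we have $D^\circ\xi=-c$, so interior estimates give $|D^Q\xi|\le K'\|\phi\|_{L^2}$. Hence $\Lambda(\phi)=\Lambda(c)-\Lambda_Q(D^Q\xi)$ is bounded by a multiple of $\|\phi\|_{L^2}$.

\emph{Step 2: $\Lambda_1=0$ and $\Lambda_4=0$.} Take $Y$ supported in the interior of $X_\pm$, near the image of an injective point of $u_\pm$. Only $\cF_1$ is affected, and the usual argument \cite[\S3.2]{MS} shows that $\Lambda_1$ vanishes at that point. By density and Step 1, $\Lambda_1=0$. The boundary values of the variation of $u_\pm$ are arbitrary, so $\Lambda_4=0$.

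\emph{Step 3: $\Lambda_2$ is supported on $Q$.} Off $Q$ the maps $v_\pm$ are transverse to $L$, so the preimage of the limit loops is countable. Hence the interior injective points $z$ of $v_+\sqcup v_-$ that lie neither in $Q$ nor over the limit loops are still dense. A small neighborhood of the image of such a point meets $v_+\sqcup v_-$ only in an embedded disk around $z$. A variation $Y$ supported there changes $\cF_2$ by $\frac12[Y,J]\pi_Fdv\circ j$, which can be any section supported near $z$. The only other component affected is $\cF_1$. So $\Lambda_2$ vanishes near $z$, and the claim follows from density and Step 1.

\emph{Step 4: $\Lambda_5=0$.} On each component of $\sigma$ choose a point $z$ that, as a point in the domain of $\gamma_+$, is injective for $\gamma_+\sqcup\gamma_-$ and does not map to $v_\pm(Q)$. A variation $Y$ supported near $\gamma_+(z)$ changes $\cF_5$ by $\omega(e_+,[Y,J]e_+)/2|e_+|^2$, which can be any function supported near $z$. Its other effects are not seen by $\Lambda$, by Steps 2 and 3. Thus $\Lambda_5$ vanishes near $z$.

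Next vary only $\xi^F_+$, with boundary value $\eta e_+$ for a real function $\eta$, and cut it off in thinner and thinner collars. Formula \eqref{eq:L3} has order zero in $\xi^F$, so by Step 1 its pairing with $\Lambda_3$ tends to zero. By \eqref{eq:L5} we obtain $\Lambda_5(\del_t\eta+c(t)\eta)=0$ for all $\eta$, where $c$ is a fixed smooth function. So $\Lambda_5$ solves a linear first order ordinary differential equation on $\sigma$. It vanishes on an interval in each component, hence everywhere.

\emph{Step 5: $\Lambda_3=0$ and $\Lambda_6=0$.} Near $q\in Q$, the pair $(\Lambda_2,\Lambda_3)$ solves a first order elliptic system whose right side comes from $\Lambda_Q$. This right side is a combination of derivatives of order at most $k_q$ of the delta function, so it lies in $H^{-k_q-3/2}$. Hence $\Lambda_2\in H^{-k_q-1/2}$ near $q$. A distribution of order $i$ supported at a point of the plane lies in $H^\ell$ only if $\ell<-i-1$. So $\Lambda_2$ has order at most $k_q-1$ at $q$.

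Now vary only $\zeta_+$ and $\theta_+$, or only $\zeta_-$ and $\theta_-$. This does not change $\cF^Q$, which is defined in flow boxes. The term \eqref{eq:L2} contains the factor $\pi_Fdv$, so it vanishes to order $k_q$ at $q$ and is annihilated by $\Lambda_2$. Lemma \ref{lem:neumann} now gives $\Lambda_3=0$ and $\Lambda_6=0$.

\emph{Step 6: $\Lambda_2=0$ and $\Lambda_Q=0$.} Both depend only on finite jets at $Q$. The linearization of \eqref{eq:box} can be solved for the $t$-derivative of $\xi^F$. So we may independently prescribe the jet at $q$ of $\xi^F$ along the $s$-axis and any finite jet of $D^F\xi^F$ at $q$. The first determines $D^Q$, and the second is what $\Lambda_2$ is applied to. Hence both functionals vanish.
\end{proof}

\begin{theorem}\label{thm:generic}
Fix a countable set of closed characteristics. There is a residual subset of $\cJ$ for which every simple transverse folded holomorphic map with ends on these characteristics is regular. Near each such map $\cM(J)$ is a smooth manifold of dimension \eqref{eq:index}.
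\end{theorem}

\begin{proof}
There are countably many types and countably many choices of rational weights, so we fix one of each. Consider the space of pairs $(\bu,J)$ for which the weights are admissible and $\bu$ is a simple map of this type, with charts at the punctures. It is separable and metrizable.

Given such a pair, Lemma \ref{lem:universal} provides a finite dimensional subspace $\mathcal Y_0\subset\mathcal Y$ that accounts for the cokernel of $D$. Choose a small closed ball $\mathcal U\subset\cB$ around $\bu$ and an open neighborhood $\mathcal V$ of $J$ with two properties. First, for $J'\in\mathcal V$ the map
\[
(x,Y)\longmapsto\cF_{e^YJ'e^{-Y}}(x),\qquad Y\in\mathcal Y_0,
\]
is a submersion for $x$ in a slightly larger open ball and $Y$ small. Second, for $x,x'\in\mathcal U$ and $J'\in\mathcal V$,
\[
\|x-x'\|\le K\big(\|\cF_{J'}(x)-\cF_{J'}(x')\|+|\Pi(x-x')|\big),
\]
where $\Pi$ is the projection onto $\ker D$. Both hold because $d\cF_{J'}(x)$ is close to $D$.

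By the second property, the set of zeros in $\mathcal U\times\mathcal V$ is proper over $\mathcal V$. So the set $\mathcal N$ of those $J'\in\mathcal V$ that have a nonregular zero in $\mathcal U$ is closed in $\mathcal V$. By the first property, for fixed $J'$ the zeros $(x,Y)$ form a finite dimensional manifold. Sard's theorem for its projection to $\mathcal Y_0$ gives arbitrarily small $Y$ with $e^YJ'e^{-Y}\notin\mathcal N$. Thus $\mathcal N$ is nowhere dense.

By Lemma \ref{lem:gauge}, every pair $(\bu',J')$ in some neighborhood of $(\bu,J)$ is gauge equivalent to a zero in $\mathcal U\times\mathcal V$. It is regular unless $J'\in\mathcal N$. Countably many such neighborhoods cover the space of pairs, and we remove the corresponding sets $\mathcal N$ from $\cJ$. The last assertion follows from Theorem \ref{thm:local}.
\end{proof}

If there are only countably many closed characteristics, for instance if all of them and their covers are nondegenerate, the theorem covers all simple transverse maps at once. Since no condition was placed on the fold, the existence theorem of \cite{Ca} gives the following.

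\begin{corollary}
Every closed oriented 4-manifold carries a folded symplectic form, and Theorems \ref{thm:fredholm}, \ref{thm:local} and \ref{thm:generic} hold for each such form.
\end{corollary}

\section{Examples of Folded Holomorphic Maps}

\subsection{Circle Invariant Folds}\label{sec:invariant}

Suppose that $R$ generates a free circle action preserving $\alpha$ and $J|_F$, and that $v_+$ and $v_-$ have the same projection to $Z/S^1$. This is the setting of \cite{vB}. Then $v_+^*F=v_-^*F$ and $D^F_+=D^F_-$. All ends are odd, since the asymptotic operators are complex linear. Use the same weights for both signs, and flow boxes whose coordinate $y$ comes from $Z/S^1$.

Consider \eqref{eq:L5} together with the differences of the $+$ and $-$ components of \eqref{eq:L2} and of $D^Q$. These depend only on $\xi^F_+-\xi^F_-$. By the computation in Theorem \ref{thm:elliptic} they form a Fredholm operator of index
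\[
\big(3\chi(\dot S)+2N+|P|\big)-2N=3\chi(S)-2|P|.
\]
So $D$ is block triangular. Its other diagonal block $D^{\mathrm{inv}}$ is the linearized problem restricted to $\xi^F_+=\xi^F_-$, and Theorem \ref{thm:fredholm} gives the following.

\begin{corollary}
For any orders $k_q$, and with no nondegeneracy condition at $Q$, the operator $D^{\mathrm{inv}}$ is Fredholm of index $\mu_++\mu_--\chi(\Sigma)+b_0(S)+2|Q|$.
\end{corollary}

The linearized equations of \cite{vB} are those of $D^{\mathrm{inv}}$ together with finitely many conditions expressing the vanishing of $\lambda$ on $Q$. For simple zeros there are $2|Q|$ of these. For connected $S$ we obtain $\mu_++\mu_--\chi(\Sigma)+1$, which is the index found in \cite{vB} for varying domain and varying parametrization of the closed characteristic.

\subsection{Maps into the Double of an Ellipsoid}

\begin{theorem}
For every $\beta>0$ and every integer $k>\beta$, the folded holomorphic map into $S^4_\beta$ given by \eqref{eq:balance} and \eqref{eq:U} is regular of index $2k+4$. Hence for every $J$ near the standard structure, invariant or not, the moduli space of this type contains a nonempty open subset that is a manifold of dimension $2k+4$.
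\end{theorem}

\begin{proof}
Along $\sigma$, the complex determinant of the frame $(R,\dot\gamma_\pm)$ is a nonzero constant times the product of the two components of $U_\pm$. Its winding number along $\del\Sigma_\pm$ is $1$ for $u_+$ and $k+1$ for $u_-$. So $\mu_+=2$ and $\mu_-=2k+2$. The surface $S$ is a disk, $|P|=1$, $Q=\emptyset$, and both ends are odd. Formula \eqref{eq:index} gives $2k+4$. There are no nontrivial automorphisms, since $u_\pm$ and $v_\pm$ are injective. By Theorem \ref{thm:local} it remains to show that $\dim T_\bu\le2k+4$.

The three domains have no moduli. We may therefore fix their complex structures and let the identifications of their boundaries vary. Write the variations of $u_\pm$ and of the lifts $U_\pm|_{\dot S}$ as $(z_1f^\pm_1,z_2f^\pm_2)$ and $(z_1g^\pm_1,z_2g^\pm_2)$. The functions $f^\pm$ are holomorphic on $\Sigma_\pm$ except for a pole of order at most one of $f^+_1$ at $0$, and poles of orders at most $1$ and $k$ of $f_1^-$ and $f_2^-$ at $\infty$.

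The variation of $W$ is $h^\pm=g^\pm_2-\beta g^\pm_1$. The choice of weights makes $g_1^\pm$ bounded and gives $h^\pm=o(|z|)$. So $g^\pm$ is holomorphic on all of $S$, including $\infty$.

Put $p_+=(1,0)$, $p_-=(-1,-k)$ and $\ell_\pm(f)=|c^\pm_1|^2f_1+|c^\pm_2|^2f_2$. Let $K_\pm>0$ be the value of $\Gamma'/\Gamma$ at $\re W(c^\pm)$. By \eqref{eq:Gamma}, the boundary conditions say that for some real functions $a_\pm,\varrho_\pm$ on $\sigma$,
\begin{gather}
\re\ell_\pm(f^\pm)=0,\qquad g^\pm=f^\pm+a_\pm(1,\beta)+i\varrho_\pm p_\pm,\qquad a_++a_-=\mathrm{const},\label{eq:ex1}\\
\re\big(K_+h^+-\beta_+^{-1}z\del_zh^+\big)=\re\big(K_-h^--\beta_-^{-1}z\del_zh^-\big).\label{eq:ex2}
\end{gather}
The space $T_\bu$ is the solution space modulo additive constants in $a_\pm$ and modulo the $3+3+1$ infinitesimal automorphisms of $\Sigma_+$, $\Sigma_-$ and $\dot S$.

The principal parts of $f^\pm$ depend on $k+2$ complex parameters. Suppose that they vanish. We claim that all the unknowns are then constant.

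By \eqref{eq:ex1}, $\ell_\pm(f^\pm)$ is constant. The vectors $(1,\beta)$ and $p_-$ are independent and $g^--f^-$ is holomorphic on $S$. So the real functions $a_-$ and $\varrho_-$ extend holomorphically over $S$, and are constant. Then $a_+$ is constant. Applying $\ell_+$ shows that $\varrho_+$ extends holomorphically over $S$, so it is constant too. Now $f^+$ and $g^+$ differ by a constant on $\sigma$ and are holomorphic on opposite sides of it. Both are constant by Liouville's theorem.

Write $h^-=\sum_{n\ge0}h_nz^{-n}$. Equation \eqref{eq:ex2} gives $(K_-+n/\beta_-)h_n=0$ for $n\ge1$, so $h^-$ is constant. Since $\ell_-(g^-)$ is also constant, so are $g^-$ and $f^-$. This proves the claim.

Modulo the constants in $a_\pm$, a constant solution has three real parameters in each $f^\pm$ and one in each $\varrho_\pm$. They are subject to the single nontrivial equation \eqref{eq:ex2}, which leaves seven. Hence $\dim T_\bu\le2(k+2)+7-7=2k+4$.
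\end{proof}

\begin{remark}
For $\beta=1$, $k=2$ and $c^+=c^-$, these are among the degree one maps into $S^4$ of \cite{vB}. The dimension count in Section 7.3 of the November 2005 arXiv version of that paper takes $\mu_+=\mu_-=2$. The determinant above gives $\mu_-=6$, so that $D^{\mathrm{inv}}$ has index $7$ at these maps rather than $3$. This does not affect the general index formula of \cite{vB}.
\end{remark}

\end{document}
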